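\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repmain}{Theorem~\ref{thmmain}}
\newtheorem*{repkernel}{Theorem~\ref{thmkernel}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pnum}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\FA}{\mathfrak{F}_{\!\mathcal{A}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
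\newcommand{\VV}{\mathbb{V}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\title{The Order of Dehn Twists Modulo the Torelli Group\\ in Quantum Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Müller and Woike showed that a non-separating Dehn twist acts on the conformal blocks of a not necessarily semisimple modular category with the order $|\theta|$ of the ribbon twist. We prove that, in characteristic zero, the order is still $|\theta|$ or $|\theta|/2$ after dividing out the image of the entire Torelli group. Both values occur. This constrains the whole kernel in every genus $g\ge2$. For a semisimple category, the image of the kernel in $\Sp_{2g}(\Z)$ is a congruence subgroup of level exactly $|\theta|$ or $|\theta|/2$. For a non-semisimple category, the kernel acts on homology by $\pm1$, and the symmetric square of the homology is a subquotient of the endomorphisms of the space of conformal blocks.
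\end{abstract}

\tableofcontents

\section{Introduction and summary}

A modular category $\A$ is a finite ribbon category with non-degenerate braiding; it need not be semisimple. It gives every closed connected oriented surface $\Sigma$ a finite-dimensional space of conformal blocks $\FA(\Sigma)$ and a \emph{quantum representation}
\[ \rho:\Map(\Sigma)\longrightarrow \PGL(\FA(\Sigma)) \]
of the mapping class group. The construction is due to Reshetikhin and Turaev in the semisimple case~\cite{Tur} and to Lyubashenko in general~\cite{Lyu}. The kernel of $\rho$ is unknown for most categories once the genus $g$ is at least two.

Dehn twists are the first elements to test. For a semisimple category in characteristic zero they have finite order by Vafa's Theorem, see~\cite{BK}. Examples of infinite order were found in~\cite{BCGP,DGGPR2}. Müller and Woike~\cite{MW} then computed the orders for all modular categories. By \cite[Theorem~4.8]{MW}, the Dehn twist $d$ about a non-separating curve acts with the order $|\theta|$ of the ribbon twist of $\A$.

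That theorem describes the intersection of $\ker\rho$ with a cyclic group. It leaves open whether the kernel contains other elements that act on $H_1(\Sigma;\Z)$ like a smaller power of $d$. Let $\I\subset\Map(\Sigma)$ be the Torelli group, the kernel of the action on homology, and set
\begin{equation}\label{eqlevel}
\ell:=\text{the order of $\rho(d)$ in the group } \rho(\Map(\Sigma))/\rho(\I)\ .
\end{equation}
This group is the quotient of $\Sp_{2g}(\Z)$ by the image $\Gamma_\A$ of $\ker\rho$. For $g\ge2$ the symplectic group has few normal subgroups, so a lower bound for $\ell$ restricts \emph{all} elements of the kernel.

Such information is available in special situations. On the torus, the kernel for a modular fusion category is a congruence subgroup of level $|\theta|$ by Ng and Schauenburg~\cite{NS10}. Chang, Ng and Wang~\cite{CNW} obtain a congruence theorem in higher genus when the Torelli group acts trivially, and show that for $g\ge3$ this happens only for pointed categories. For Drinfeld doubles of finite groups the representations are explicit permutation representations~\cite{FF}. For the $\mathsf{SO}(3)$ theories at prime levels, the work of Gilmer and Masbaum~\cite{GM} exhibits representations of finite symplectic groups as modular reductions; Detcherry and Santharoubane~\cite{DS} give finer bounds on those kernels.

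Our main result applies to every modular category in characteristic zero. We write $|c^2|$ for the order of the double braiding, which is $|\theta|$ or $|\theta|/2$.

\begin{repmain}
Let $\A$ be a modular category over an algebraically closed field of characteristic zero, and let $d$ be a non-separating Dehn twist on a closed surface of genus $g\ge1$. The order $\ell$ of $\rho(d)$ modulo $\rho(\I)$ is a multiple of $|c^2|$ and a divisor of $|\theta|$. In particular,
\[ \ell=|\theta|\qquad\text{or}\qquad \ell=|\theta|/2\ , \]
and $\ell=|\theta|$ if $|\theta|$ is odd or infinite. Moreover, $\ell$ is finite if and only if $\A$ is semisimple.
\end{repmain}

For the kernel, we obtain the following dichotomy. Its first half is a version of the level statement of Ng and Schauenburg in every genus.

\begin{repkernel}
Let $\A$ be a modular category over an algebraically closed field $k$ of characteristic zero, and let $\Sigma$ be closed of genus $g\ge2$.
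\begin{pnum}
\item If $\A$ is semisimple, then $\Gamma_\A$ is a congruence subgroup of level exactly $\ell$. Its elements are scalar modulo the odd part of $|\theta|$.
\item If $\A$ is not semisimple, then $\Sym^2H_1(\Sigma;k)$ is a subquotient of the $\Map(\Sigma)$-module $\End(\FA(\Sigma))$. In particular, $\Gamma_\A\subset\{\pm1\}$.
\end{pnum}
\end{repkernel}

Thus, for any non-semisimple modular category in characteristic zero, every mapping class of infinite order on homology has infinite order on the conformal blocks.

The proof has one topological and two arithmetic steps. In Section~\ref{secgr} we show that $\rho(d)^n\in\rho(\I)$ forces $\theta^n$ to lie in the image of the Grothendieck algebra. In Section~\ref{secnss} a congruence for Frobenius--Schur indicators rules this out in the non-semisimple case. In Section~\ref{secss} we treat the semisimple case by showing that $\theta^n$ is a torsion unit of the fusion ring \emph{with algebraic integer coefficients}. The integrality that this requires is proved there, using the theory of harmonic maps to buildings.

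Section~\ref{secapp} contains the applications and shows that the natural strengthenings are false. The factor two cannot be removed (Example~\ref{exising}). A non-semisimple category need not give a representation that is faithful modulo the center, and the Torelli group cannot be replaced by the Johnson kernel in the bound on $\ker\rho$ (Example~\ref{exsf}). Theorem~\ref{thmmain} fails in positive characteristic (Remark~\ref{remp}). We do not give a criterion that decides between the two values of $\ell$ when $|c^2|\neq|\theta|$.

\section{Modular categories and their field theories}\label{sectft}

We fix an algebraically closed field $k$ and a modular category $\A$ over $k$, with unit $I$, braiding $c$ and twist $\theta$; see~\cite{EGNO} for background. Let $X_0=I,X_1,\dots$ be the simple objects and $P_0,P_1,\dots$ their projective covers. Orders take values in $\mathbb N\cup\{\infty\}$, and everything divides $\infty$.

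Let $Z$ be the algebra of natural endomorphisms of $\id_\A$. It is commutative and finite-dimensional, and it contains $\theta$. For $X\in\A$, let $\phi_X\in Z$ be the partial trace over $X$ of the double braiding with $X$; graphically, $\phi_X$ encircles a strand by a meridian colored by $X$. This defines an algebra map
\[ \phi:\Gr(\A)\otimes k\longrightarrow Z \]
from the Grothendieck algebra, see e.g.~\cite{Shi}. We denote its image by $\Phi$. If $\A$ is semisimple, $\phi$ is an isomorphism because the $S$-matrix is invertible.

\begin{lemma}\label{lemmadouble}
The $n$-th power of the double braiding is trivial if and only if $\theta^n$ is monoidal. In that case $\theta^{2n}=1$. Hence $|c^2|$ is $|\theta|$ or $|\theta|/2$.
\end{lemma}
\begin{proof}
The balancing axiom and naturality give $(c_{Y,X}c_{X,Y})^n=\theta^n_{X\otimes Y}(\theta_X^{-n}\otimes\theta_Y^{-n})$. If $\theta^n$ is monoidal, then $\theta^n_{X^\vee}$ is inverse to $(\theta^n_X)^\vee$. By the ribbon axiom the two are also equal.
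\end{proof}

We use the field theory of De Renzi, Gainutdinov, Geer, Patureau-Mirand and Runkel~\cite{DGGPR1}. Let $\LL=\int^{X}X^\vee\otimes X$ be the canonical coend and $\mathsf t$ the modified trace on projective objects. The pairing $(h,h')\mapsto\mathsf t_P(hh')$ on $\End(P)$ is non-degenerate. Let $M$ be a closed connected oriented 3-manifold, given by surgery on a link $L$ with $b$ components and signature $\sigma$. If $T\subset M$ is a ribbon graph with an edge colored by a projective object $P$, then
\begin{equation}\label{eqsurgery}
\langle M,T\rangle=\D^{-1-b}\,\delta^{-\sigma}\,F'(L\cup T)
\end{equation}
is an invariant of $(M,T)$, for certain constants $\D,\delta\in k^\times$ \cite[Theorem~3.8]{DGGPR1}. To compute $F'$, one cuts open the edge $P$ and the components of $L$, and colors the latter by variable objects. The resulting dinatural family defines a morphism $\LL^{\otimes b}\otimes P\to P$. One inserts the integral of $\LL$ into each factor and applies $\mathsf t_P$.

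Surfaces carry Lagrangian subspaces and cobordisms carry integer weights. These contribute only powers of $\delta$, and we suppress them. The symbol $\doteq$ means equality up to a power of $\delta$ that is independent of all colors and coupons. We need the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{Ffunctor} Call a cobordism admissible if each component that misses the incoming boundary contains a projective edge. The invariant~\eqref{eqsurgery} extends to a symmetric monoidal functor $V$ on admissible cobordisms between surfaces with colored marked points. It respects the skein relations of $\A$. A sphere with positive points colored by $Y_1,\dots,Y_m$ is sent to a space of dimension $\dim\A(Y_1\otimes\dots\otimes Y_m,I)$ \cite[Theorem~1.1]{DGGPR1}.

\item\label{Frep} A connected 3-manifold $E$ with incoming boundary $\Sigma\ne\varnothing$ and no outgoing boundary is always admissible. It gives a vector $[E]\in V'(\Sigma):=V(\Sigma)^*$. Mapping cylinders give operators $\tilde\rho(f)$ on $V'(\Sigma)$, multiplicative up to powers of $\delta$, and these realize Lyubashenko's representation \cite[Theorem~1.1]{DGGPR2}. We take $\FA(\Sigma)=V'(\Sigma)$. None of our statements changes under dualizing or reversing the orientation.

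\item\label{Fspan} Fix a solid torus $B$ with framed oriented core. For $P$ projective and $h\in\End(P)$, let $B_{P,h}\in V(\partial B)$ be given by coloring the core by $P$ and inserting a coupon $h$. These vectors span $V(\partial B)$. Indeed, this space is spanned by ribbon graphs in $B$ with a projective edge \cite[Section~4]{DGGPR1}. One moves that edge through a meridian disk and evaluates the graph in the complementary ball.

\item\label{Ftrace} Let $S$ be a connected surface with a projective marked point and $W$ a connected cobordism from $S$ to itself. The closed manifold obtained by gluing the two ends of $W$ has invariant $\doteq\Tr V(W)$. Indeed, both bent cylinders over $S$ are admissible, so $S$ is dualizable, and symmetric monoidal functors preserve traces.
\end{enumerate}

For semisimple $\A$, this is the Reshetikhin--Turaev theory. Surgery components are then colored by $\sum_i\dim(X_i)X_i$, and $\D^2=\sum_i\dim(X_i)^2$. If in addition $\operatorname{char}k=0$, the numbers $\dim(X_i)$ are algebraic integers, and $\theta$ and $\delta$ have finite order \cite[Section~3.1]{BK}. The operator of any Dehn twist then has finite order as well.

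\section{The ribbon twist and the Grothendieck ring}\label{secgr}

From now on, $\Sigma$ is a closed surface of genus $g\ge1$ and $d$ is a non-separating Dehn twist. This section translates the relation $\rho(d)^n\in\rho(\I)$ into a statement about $Z$.

\begin{proposition}\label{propgr}
Let $n\in\Z$.
\begin{pnum}
\item If $\rho(d)^n$ lies in the Zariski closure of $\rho(\I)$ in $\PGL(\FA(\Sigma))$, then $\theta^n\in\Phi$.
\item Suppose that $\A$ is semisimple, $\operatorname{char}k=0$ and $\rho(d)^n\in\rho(\I)$. Then $\theta^n=\sum_ia_i\phi_{X_i}$, where each $a_i$ is a root of unity times $\Tr V(W_i)$. Here $W_i$ is a connected cobordism from a connected marked surface to itself whose ribbon graph is a single strand.
\end{pnum}
\end{proposition}

Let $\mu,\lambda$ be simple closed curves on the torus $T^2$ that meet once. Let $B^\mu$ and $B^\lambda$ be the solid tori with outgoing boundary $T^2$ and meridians $\mu$ and $\lambda$. Let $U$ be the solid torus with incoming boundary $T^2$ and meridian $\lambda$, and let $U_i$ be $U$ with its core colored by $X_i$. In each case the core is framed by the other curve. We orient the cores so that they run in opposite directions in $U\cup B^\lambda=S^2\times S^1$ and form a positive Hopf link in $U\cup B^\mu=S^3$.

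The next lemma is a relative version of the vanishing of the Hennings--Lyubashenko invariant for positive first Betti number, which is due to Ohtsuki and Kerler~\cite{Oht,Ker}.

\begin{lemma}\label{lemmatorus}
Let $E$ be a compact connected oriented 3-manifold with incoming boundary $T^2$ such that $\lambda$ vanishes in $H_1(E;\Z)$. Then $[E]=\sum_ia_i[U_i]$ with $a_i\doteq\Tr V(W_i)$. Here $W_i$ is a connected cobordism from a connected marked surface to itself, containing a single strand colored by $P_i$.
\end{lemma}
\begin{proof}
For $v\in V'(T^2)$ put $\tau_v(P,h)=v(B^\lambda_{P,h})$. This is linear in $h$. Sliding a coupon around the core gives $\tau_v(P,h'h)=\tau_v(Q,hh')$ for $h:P\to Q$ and $h':Q\to P$. By~\ref{Fspan}, the vector $v$ is therefore determined by the linear forms $\tau_v(P_j,-)$ on the local algebras $\End(P_j)$. If these forms vanish on nilpotent elements, $v$ is determined by the numbers $\tau_v(P_j,\id)$.

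The curve $\lambda$ bounds a connected oriented embedded surface in $E$. Cap it off with a meridian disk of $B^\lambda$. The resulting closed surface $S\subset E\cup B^\lambda$ meets the core once, so it is non-separating. Cutting along $S$ gives a connected cobordism $W_P$ with one strand colored by $P$. By~\ref{Ftrace},
\[ \tau_{[E]}(P,h)\doteq\Tr\big(V(W_P)\,h_*\big)\ , \]
where $h_*$ is the operator of the cylinder over $S$ with a coupon $h$. The coupon slides along the strand of $W_P$, so $h_*$ commutes with $V(W_P)$. If $h$ is nilpotent, then so is $V(W_P)h_*$, and the trace vanishes.

The same argument applies to $U_i$, with $S$ a sphere with two marked points. Moreover,
\[ \tau_{[U_i]}(P_j,\id)\doteq\dim\A(P_j\otimes X_i^\vee,I)=\dim\A(P_j,X_i)\ , \]
which is $1$ for $i=j$ and $0$ otherwise. The claim follows with $W_i=W_{P_i}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propgr}]
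Stabilize a boundary-parallel torus in $U$ exactly $g-1$ times. This writes $U=C\cup_\Sigma H$, where $H$ is a handlebody and $C$ is $T^2\times[0,1]$ with $g-1$ one-handles attached away from the annulus $\mu\times[0,1]$. The inner end of this annulus is a non-separating curve on $\Sigma$. Non-separating twists are conjugate and $\I$ is normal, so we may assume that $d$ is the twist about this curve.

Let $E_f$ be obtained by regluing $H$ with $f\in\Map(\Sigma)$, so that
\begin{equation}\label{eqreglue}
[E_f]\doteq V(C)^*\,\tilde\rho(f)\,[H]\ .
\end{equation}
If $f\in\I$, the Mayer--Vietoris sequence shows that $\lambda$ still vanishes in $H_1(E_f;\Z)$. By Lemma~\ref{lemmatorus}, the vector~\eqref{eqreglue} then lies in the span of the $[U_i]$. This is a Zariski closed condition on $\rho(f)$. The hypothesis of (i) therefore gives
\begin{equation}\label{eqspan}
[E_{d^{n}}]=\sum_ia_i[U_i]\qquad\text{with }a_i\in k\ .
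\end{equation}

Twisting along $\mu\times[0,1]$ identifies $E_{d^n}$ with $U$, with the boundary parametrization changed by $\pm n$ twists about $\mu$. These twists extend over $B^\mu$ and change the framing of its core by $\pm n$. Our hypotheses are invariant under $n\mapsto-n$, so we may take the sign to be positive. Then
\[ [E_{d^n}](B^\mu_{P,h})\doteq\D^{-1}\mathsf t_P(\theta_P^n\,h)\ ,\qquad [U_i](B^\mu_{P,h})\doteq\D^{-1}\mathsf t_P((\phi_{X_i})_P\,h)\ . \]
By non-degeneracy of $\mathsf t$, equation~\eqref{eqspan} gives $\theta^n\doteq\sum_ia_i\phi_{X_i}$ on projective objects. Every object is a quotient of a projective one, so this holds in $Z$. This proves (i).

In the situation of (ii), we have $\tilde\rho(d^n)=s\tilde\rho(f)$ with $f\in\I$ and $s\in k^\times$. Both operators are products of Dehn twist operators and powers of $\delta$, so their determinants are roots of unity. Hence $s$ is a root of unity. Now $[E_{d^n}]\doteq s[E_f]$, and Lemma~\ref{lemmatorus} for $E_f$ gives the stated form of the coefficients.
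\end{proof}

\section{The order modulo the Torelli group in the non-semisimple case}\label{secnss}

In this section the characteristic of $k$ is arbitrary.

\begin{theorem}\label{thmnss}
Let $\A$ be a non-semisimple modular category and $n$ an integer that is non-zero in $k$. Then $\theta^n\notin\Phi$. Consequently, $\rho(d)^n$ does not lie in the Zariski closure of $\rho(\I)$.
\end{theorem}

We prepare the proof with two lemmas. Let $K_0$ be the free abelian group on the classes $[P_i]$. The tensor product makes it a commutative ring, possibly without unit. Define an additive map $\varepsilon:K_0\to\Z$ by $\varepsilon(P)=\dim\A(P,I)$.

\begin{lemma}\label{lemmaR}
If $\A$ is not semisimple, then $R=\sum_i\dim(X_i)[P_i]\in K_0\otimes k$ satisfies $R^2=0$ and $\varepsilon(R)=1$.
\end{lemma}
\begin{proof}
The multiplicity of $P_j$ in $X\otimes P_i$ is $\dim\A(P_i,X^\vee\otimes X_j)$, which is the Jordan--Hölder multiplicity of $X_i$ in $X^\vee\otimes X_j$. Dimensions are additive on exact sequences, so $X\otimes R=\dim(X)R$. A projective object $P$ has dimension zero. Otherwise $I$ would be a summand of the projective object $P\otimes P^\vee$, and $\A$ would be semisimple. Thus $R^2=0$. Finally, $\varepsilon(R)=\dim(I)=1$.
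\end{proof}

The second lemma is a non-semisimple form of the formulas of Bantay and Ng--Schauenburg for generalized Frobenius--Schur indicators~\cite{Ban,NS10}.

\begin{lemma}\label{lemmaindicator}
For each projective $P$ there is a bilinear form $\beta_P$ on $Z$ with the following property. For $m\ge1$ and simple objects $X,Y$, there is an endomorphism $A$ of a vector space of dimension $\varepsilon(X'\otimes Y'\otimes P^{\otimes m})$ such that
\[ \beta_P(\theta^m\phi_X,\theta^{-m}\phi_Y)\doteq\Tr A\qquad\text{and}\qquad A^m=\theta_X^{\pm1}\theta_Y^{\pm1}\id\ . \]
Here $X'\in\{X,X^\vee\}$, $Y'\in\{Y,Y^\vee\}$ and the two signs do not depend on $P$.
\end{lemma}
\begin{proof}
Take a $0$-framed unknot $L_0\subset S^3$ with three $0$-framed meridians $L_1,L_2,L_3$. Treat $L_0,L_1,L_2$ as surgery components and color $L_3$ by $P$. In the computation of $F'$, insert $z\in Z$ on the strand $L_1$ and $z'\in Z$ on the strand $L_2$. The family remains dinatural because $z$ and $z'$ are natural. Define $\beta_P(z,z')$ as $\D^{-4}$ times the result.

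Inserting $\theta^m\phi_X$ amounts to giving $L_1$ the framing $m$ and a small meridian colored by $X$, and similarly for $L_2$. By~\eqref{eqsurgery}, we have $\beta_P(\theta^m\phi_X,\theta^{-m}\phi_Y)\doteq\langle M,T\rangle$, where $M$ is the surgery on $L_0\cup L_1\cup L_2$ with framings $0,m,-m$, and $T$ is a link with three components colored by $X,Y,P$.

Let us identify $(M,T)$. Surgery on $L_0$ gives $S^2\times S^1$, in which $L_1,L_2,L_3$ are circle fibers with the product framing. The exterior of $L_1\cup L_2$ is $[0,1]\times(\mathbb R/\Z)^2$ with coordinates $(s,x,y)$. Here the $y$-circle is the fiber, and the $x$-circle is the meridian of $L_1$ and the reversed meridian of $L_2$. Both remaining surgeries therefore fill in disks along the slope $(m,1)$. The function $w=x-my$ is constant along this slope. Hence $M\cong S^2\times S^1$, where now $s$ and $y$ are latitude and longitude on $S^2$, and $w$ is the coordinate on $S^1$.

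The components colored by $X$ and $Y$ are $x$-circles. They are isotopic to the fibers over the two poles, with the product framing. The component $L_3$ is an orbit of the circle action $(y,w)\mapsto(y+t,w-mt)$, and its framing is invariant under this action. Cutting along $w=0$ thus gives a cylinder $W$ over $S^2$ with two vertical strands at the poles and $m$ strands colored by $P$, which rotate about the axis by one $m$-th of a turn. We coorient the sphere so that these $m$ points are positive, and put $A=V(W)$. The dimension and the trace are given by~\ref{Ffunctor} and~\ref{Ftrace}.

In $W^m$ the strands colored by $P$ make a full turn. A full rotation defines a diffeomorphism of $S^2\times[0,1]$ that is the identity on the boundary. It straightens these strands together with their framings, and it changes the framing of each polar strand by $\pm1$. Gluing along spheres has no anomaly, so $A^m=V(W^m)=\theta_X^{\pm1}\theta_Y^{\pm1}\id$.
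\end{proof}

We now reduce these traces modulo a prime. This idea comes from the proof of Cauchy's Theorem for semisimple Hopf algebras by Kashina, Sommerhäuser and Zhu~\cite{KSZ}.

\begin{proof}[Proof of Theorem~\ref{thmnss}]
Suppose that $\theta^n\in\Phi$. Since $\Phi$ is a finite-dimensional unital subalgebra, it also contains $\theta^{-n}$. We may thus assume $n>0$ and write $\theta^n=\phi(u)$ and $\theta^{-n}=\phi(u')$.

Let $O\subset k$ be the subring generated by $1/n$, $\delta^{\pm1}$, all $\dim(X_i)$ and $\theta_{X_i}^{\pm1}$, and the coefficients of $u$ and $u'$. It is finitely generated, so its quotient by a maximal ideal is a finite field. Choose a maximal ideal $\mathfrak m$ of the integral closure $\overline O$ of $O$ in $k$. The field $\overline O/\mathfrak m$ has a positive characteristic $p$ that does not divide $n$. Choose a power $m>1$ of $p$ of the form $m=1+ne$.

Put $\beta=\sum_i\dim(X_i)\beta_{P_i}$ and fix simple objects $X,Y$. The eigenvalues of the operator $A$ in Lemma~\ref{lemmaindicator} lie in $\overline O$. Since $m$-th roots are unique in characteristic $p$, they are all congruent modulo $\mathfrak m$ to one element, which does not depend on $P$. Therefore $\beta(\theta^m\phi_X,\theta^{-m}\phi_Y)$ lies in $\overline O$ and is congruent to a multiple of
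\[ b=\sum_i\dim(X_i)\,\varepsilon(X'\otimes Y'\otimes P_i^{\otimes m})\ . \]
The $m$-th power map is additive on the commutative ring $K_0\otimes\overline O/\mathfrak m$, and it fixes the prime field. By Lemma~\ref{lemmaR},
\[ b^m\equiv\sum_i\dim(X_i)^m\,\varepsilon(X'\otimes Y'\otimes P_i^{\otimes m})\equiv\varepsilon(X'\otimes Y'\otimes R^m)=0\pmod{\mathfrak m}\ . \]
By bilinearity,
\[ \beta\big(\theta^m\phi(v),\theta^{-m}\phi(v')\big)\in\mathfrak m\qquad\text{for all }v,v'\in\Gr(\A)\otimes O\ . \]
Taking $v=(u')^e$ and $v'=u^e$ gives $\beta(\theta,\theta^{-1})\in\mathfrak m$. On the other hand, Lemma~\ref{lemmaindicator} with $m=1$ and $X=Y=I$ gives $\beta(\theta,\theta^{-1})\doteq\varepsilon(R)=1$, so $\beta(\theta,\theta^{-1})$ is a unit of $O$. This contradiction proves $\theta^n\notin\Phi$. The last assertion follows from Proposition~\ref{propgr}~(i).
\end{proof}

\section{The order modulo the Torelli group in characteristic zero}\label{secss}

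\begin{theorem}\label{thmmain}
Let $\A$ be a modular category over an algebraically closed field of characteristic zero, and let $d$ be a non-separating Dehn twist on a closed surface of genus $g\ge1$. The order $\ell$ of $\rho(d)$ modulo $\rho(\I)$ is a multiple of $|c^2|$ and a divisor of $|\theta|$. In particular,
\[ \ell=|\theta|\qquad\text{or}\qquad \ell=|\theta|/2\ , \]
and $\ell=|\theta|$ if $|\theta|$ is odd or infinite. Moreover, $\ell$ is finite if and only if $\A$ is semisimple.
\end{theorem}

After Theorem~\ref{thmnss}, the semisimple case remains. Here $\Phi=Z$, so the information must come from the coefficients in Proposition~\ref{propgr}~(ii). We will show that they are algebraic integers. For quantum groups at roots of unity of prime order, integrality theorems of this kind go back to Murakami, Masbaum--Wenzl and Gilmer~\cite{Mur,MaWe,Gil}. We need one for an arbitrary category.

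Until the proof of Theorem~\ref{thmmain}, let $\A$ be semisimple of characteristic zero, and put $N=|\theta|<\infty$. By Ocneanu rigidity, $\A$ is defined over a number field $F$~\cite{ENO,DHW}. We may therefore assume $k=\overline\Q$. We write $\overline\Z$ for the ring of algebraic integers.

\subsection{Integrality for braids}

We use the following result of non-archimedean Hodge theory. It is due to Gromov--Schoen~\cite{GS}, Katzarkov~\cite{Kat} and Eyssidieux~\cite[Section~3]{Eys}. See also~\cite{BBT,DM} for accounts that include uniqueness and functoriality.

\begin{theorem}\label{thmharmonic}
Let $K$ be a finite extension of $\Q_p$. A local system $\VV$ of $K$-vector spaces of rank $r$ on a connected smooth complex projective variety $\mathcal Y$ determines symmetric differentials $s_j(\VV)\in H^0(\mathcal Y,\Sym^j\Omega^1_{\mathcal Y})$ for $j\ge1$. They depend only on the isomorphism class of the semisimplification of $\VV$, and they have the following properties.
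\begin{enumerate}[label=\textup{(\alph*)}]
\item Locally on a dense open subset, there are holomorphic one-forms $\omega_1,\dots,\omega_r$ such that $s_j(\VV)=\omega_1^j+\dots+\omega_r^j$ for all $j$.
\item $s_j(\VV\oplus\VV')=s_j(\VV)+s_j(\VV')$.
\item $s_j(f^*\VV)=f^*s_j(\VV)$ for every morphism $f:\mathcal Y'\to\mathcal Y$ of such varieties.
\item All $s_j(\VV)$ vanish if and only if the semisimplification of $\VV$ has bounded monodromy.
\end{enumerate}
\end{theorem}

For orientation, we recall the construction. A semisimple local system admits an equivariant pluriharmonic map to the building of norms on $K^r$. Away from a small singular set, this map has locally the form $(u_1,\dots,u_r)$ in an apartment $\mathbb R^r$, and $\omega_a=\partial u_a$. For a direct sum one takes the product of the two maps.

Godfard~\cite{God} has applied archimedean Hodge theory to conformal blocks. In the proof below, the role that Ocneanu rigidity plays in his work is taken by the familiar fact that functions on a Ran space are constant, cf.~\cite{BD}.

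\begin{proposition}\label{propbraid}
For all objects $G,Y_0,\dots,Y_n$, the eigenvalues of a pure braid on $\A(G,Y_0\otimes\dots\otimes Y_n)$ are algebraic integers. Consequently, the ribbon functor of $\A$ sends every colored framed link in $S^3$ to an algebraic integer.
\end{proposition}
\begin{proof}
Fix $G$ and a completion $K$ of $F$ at a finite place. Let $C_n\subset\C^{n+1}$ be the space of tuples of distinct points $(z_0,\dots,z_n)$, with $n\ge1$. The braiding defines a $K$-local system $\VV(Y_0,\dots,Y_n)$ on $C_n$ with the given morphism space as its fiber. Up to isomorphism, it is additive in each object and equivariant under simultaneous permutations of points and objects.

\emph{Step 1: Symmetric differentials on $C_n$.} Let $\tilde C_n\to C_n$ be the finite cover obtained by extracting $N$-th roots of all $z_a-z_b$ with $a<b$. We claim that the pullback of $\VV(Y_0,\dots,Y_n)$ extends to every smooth projective compactification of $\tilde C_n$.

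A small disk transverse to a boundary divisor gives meromorphic germs $z_a(t)$ for which all orders $e_{ab}=\operatorname{ord}(z_a-z_b)$ are divisible by $N$. The equivalence relations $e_{ab}\ge e$, for $e\in\Z$, divide the points into nested clusters. The braid described by the boundary of the disk is a product of commuting powers of the full twists on these clusters. The exponent of a cluster is its minimal $e_{ab}$, minus that of the next larger cluster if there is one. It is therefore divisible by $N$. The full twist on a cluster acts by $\theta_{\bigotimes Y_a}\circ\bigotimes\theta_{Y_a}^{-1}$, whose $N$-th power is the identity. So the monodromy around the divisor is trivial, and the claim follows.

Apply Theorem~\ref{thmharmonic}. Any two compactifications are dominated by a third. By (c), the restriction of $s_j$ to $\tilde C_n$ is thus independent of the compactification, and hence invariant under deck transformations. It descends to a symmetric differential $s_j(Y_0,\dots,Y_n)$ on $C_n$, which is additive in each object and equivariant under permutations. Fix $j$ and $Y_0$, and evaluate on $\partial_0=\partial/\partial z_0$ to obtain a holomorphic function
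\[ q(Y_1,\dots,Y_n):=s_j(Y_0,\dots,Y_n)(\partial_0,\dots,\partial_0)\qquad\text{on }C_n\ . \]

\emph{Step 2: Collisions.} We claim that $q(Y_1,\dots,Y_n)$ extends holomorphically to the set where $z_a\neq z_0$ for all $a\ge1$, and that for $n\ge2$
\begin{equation}\label{eqfusion}
q(Y_1,\dots,Y_n)\big|_{z_{n}=z_{n-1}}=q(Y_1,\dots,Y_{n-2},Y_{n-1}\otimes Y_n)\ .
\end{equation}
Enlarge $C_n$ to $C_n^+$ by allowing $z_{n-1}=z_n$, but no other coincidence. The cover extends to a smooth ramified cover $\tilde C_n^+$ with local coordinates $z_0,\dots,z_{n-1}$ and $w=(z_n-z_{n-1})^{1/N}$. Choose a smooth projective compactification $\mathcal Y$ of $\tilde C_n^+$. The field $\partial_0$ lifts to a holomorphic field on $\tilde C_n^+$ tangent to $\{w=0\}$. Hence $q$ is an invariant holomorphic function on $\tilde C_n^+$, and it descends to $C_n^+$. The same holds for every pair of indices $a,b\ge1$. The remaining locus has codimension two, so Hartogs' Theorem gives the extension.

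A component $D$ of $\{w=0\}\subset\tilde C_n^+$ is a copy of $\tilde C_{n-1}$. Pushing a loop in $D$ off to a small constant value of $w$ doubles the last strand of the corresponding braid. By the hexagon axioms, the extended local system therefore restricts on $D$ to the pullback of $\VV(Y_0,\dots,Y_{n-1}\otimes Y_n)$. Property (c), applied to a resolution of the closure of $D$ in $\mathcal Y$, gives~\eqref{eqfusion}.

\emph{Step 3: Vanishing.} Extend $q$ multilinearly to arguments in $\Gr(\A)\otimes\C$. This algebra is commutative and semisimple, so it is spanned by idempotents. Let $e$ be an idempotent. Fix $x_1,\dots,x_{n-1}\in\Gr(\A)\otimes\C$ and the points $z_0,\dots,z_{n-1}$. For $r=1,2,3$ put
\[ h_r(y_1,\dots,y_r)=q(x_1,\dots,x_{n-1},\underbrace{e,\dots,e}_{r})(z_0,\dots,z_{n-1},y_1,\dots,y_r)\ . \]
These are symmetric holomorphic functions on $(\C\setminus\{z_0\})^r$. By~\eqref{eqfusion},
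\[ h_2(y,y)=h_1(y)\ ,\qquad h_3(y,y',y')=h_2(y,y')\ . \]
In particular, $h_r(y,\dots,y)=h_1(y)$. By symmetry, the derivative of $h_r$ in its first variable at $(y,\dots,y)$ is $h_1'(y)/r$. The second identity now gives $h_1'/3=h_1'/2$. So $h_1$ is constant.

It follows that $q(Y_1,\dots,Y_n)$ is independent of $z_n$, and by symmetry of all of $z_1,\dots,z_n$. Moving these points together gives $q(Y_1,\dots,Y_n)=q(Y_1\otimes\dots\otimes Y_n)$. The right hand side vanishes by (d), since every local system $\VV(Y_0,Y)$ becomes trivial on $\tilde C_1$.

This holds for all $j$. Thus all power sums of the numbers $\omega_a(\partial_0)$ in (a) vanish, and so each $\omega_a(\partial_0)$ is zero. By symmetry the same is true for all coordinate fields. Hence all $s_j$ vanish. By (d), the eigenvalues of elements of $\pi_1(\tilde C_n)$ are integral over the valuation ring of $K$. This subgroup has finite index in the pure braid group, and the place was arbitrary. The first assertion follows.

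A link with simple colors is, up to framing, the closure of a colored braid $b$, and some power of $b$ is pure. Its invariant is a root of unity times $\sum_i\dim(X_i)\Tr\big(b\,|\,\A(X_i,Y_0\otimes\dots\otimes Y_n)\big)$. This lies in $\overline\Z$. General colors follow by additivity.
\end{proof}

\subsection{Integrality for cobordisms}

We call a set of numbers or matrices over $\overline\Q$ \emph{bounded} if multiplication by one positive integer takes all entries into $\overline\Z$. We will use a classical observation:
\begin{equation}\label{eqfatou}
\text{If $\{\Tr A^r\}_{r\ge1}$ is bounded, then the eigenvalues of $A$ lie in $\overline\Z$.}
\end{equation}
Indeed, for any non-archimedean absolute value, the series $\sum_{r\ge0}\Tr(A^r)x^r=\sum_\xi(1-\xi x)^{-1}$ then converges on the open unit disk. It has no pole there, so every eigenvalue $\xi$ satisfies $|\xi|\le1$.

\begin{proposition}\label{propint}
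\leavevmode
\begin{pnum}
\item For every colored framed link $L$ in a closed connected oriented 3-manifold $M$, we have $\D\langle M,L\rangle\in\overline\Z$.
\item Let $W$ be a connected cobordism from a connected marked surface to itself whose ribbon graph has no coupons. Then $\Tr V(W)\in\overline\Z$.
\end{pnum}
\end{proposition}
\begin{proof}
Let $S$ be a closed connected surface with one marked point colored by $X_i$, and let $S^\circ$ be the complement of a disk around that point. A colored link $L\subset S^\circ\times[0,1]$ defines an operator $s_L$ on $V(S)$. The $\overline\Z$-span $\mathcal S$ of these operators is a ring. The trace of $s_L$ is the invariant of a link in $S\times S^1$. Fix a surgery presentation of this manifold. Then~\eqref{eqsurgery} and Proposition~\ref{propbraid} show that $\Tr(\mathcal S)$ is bounded. By~\eqref{eqfatou}, all elements of $\mathcal S$ have eigenvalues in $\overline\Z$.

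Let $A$ be the operator of a mapping class of $S^\circ$ relative to the boundary. We claim that
\begin{equation}\label{eqsA}
\Tr(sA)\in\overline\Z\qquad\text{for all }s\in\mathcal S\ .
\end{equation}
The mapping cylinder of a Dehn twist arises from the cylinder by surgery on a curve. Its operator therefore lies in the algebra $\overline\Q\mathcal S$, and it has finite order. Up to a power of $\delta$, the operator $A$ is a product of such operators. Hence $A$ acts on each composition factor $V_0$ of the $\overline\Q\mathcal S$-module $V(S)$, and its determinant there is a root of unity. It suffices to prove~\eqref{eqsA} on $V_0$.

The image $\mathcal S_0$ of $\mathcal S$ spans $\End(V_0)$ by Burnside's Theorem, and its elements have traces in $\overline\Z$. Choose a basis of $\End(V_0)$ inside $\mathcal S_0$. Then $\mathcal S_0$ lies in the $\overline\Z$-span of the dual basis for the trace form, so $\mathcal S_0$ is bounded. Conjugation by $A$ moves links by a diffeomorphism, so it preserves $\mathcal S_0$. The powers of this conjugation operator are therefore bounded. By~\eqref{eqfatou}, all ratios $\xi_a/\xi_b$ of eigenvalues of $A$ on $V_0$ lie in $\overline\Z$. Then so does $\xi_a^{\dim V_0}=\det(A|V_0)\prod_b\xi_a/\xi_b$, and hence so does $\xi_a$. By the Cayley--Hamilton Theorem, the positive powers of $A$ on $V_0$ are bounded. Thus the operators $(sA)^r\in\mathcal S_0A^r$ are bounded too, and~\eqref{eqfatou} gives~\eqref{eqsA}.

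Every $M$ as in (i) has an open book decomposition with connected binding~\cite{Mye}. In other words, $M$ arises from the mapping torus of some $S$ by surgery along the circle traced out by the marked point. The complement of a thickened page is a handlebody, so $L$ can be isotoped into $S^\circ\times[0,1]$. The surgery formula and~\ref{Ftrace} give
\[ \D\langle M,L\rangle\doteq\sum_i\dim(X_i)\Tr\big(s_LA\,|\,V(S,X_i)\big)\ , \]
where $A$ is the operator of the monodromy. Now (i) follows from~\eqref{eqsA}.

For (ii), apply (i) to the closure of $W^r$, which is connected. It shows that $\D\Tr V(W)^r\in\overline\Z$ for all $r\ge1$. We conclude with~\eqref{eqfatou}.
\end{proof}

\subsection{Torsion units of the fusion ring}

The last ingredient is Higman's argument for units in abelian group rings~\cite{Hig}, which carries over to fusion rings.

\begin{lemma}\label{lemmahigman}
Every element $u\in\Gr(\A)\otimes\overline\Z$ of finite multiplicative order is a scalar multiple of the class of an invertible object.
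\end{lemma}
\begin{proof}
Give $\Gr(\A)\otimes\C$ the inner product for which the $[X_i]$ are orthonormal. Multiplication by $[X^\vee]$ is adjoint to multiplication by $[X]$. The ring is commutative, so all multiplication operators are normal, and those of finite order are unitary. Writing $u=\sum_ia_i[X_i]$, we obtain
\[ \sum_i|\sigma(a_i)|^2=\|\sigma(u)\cdot1\|^2=1 \]
for every embedding $\sigma:\overline\Q\to\C$. A non-zero $a_i$ has a non-zero integer as its norm, so all its conjugates have absolute value $1$. Hence $u=a[J]$ with $J$ simple and $|\sigma(a)|=1$. If $u^r=1$, then $[J]^r=a^{-r}[I]$. This forces $J^{\otimes r}\cong I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
The order $\ell$ divides the order of $\rho(d)$, which is $|\theta|$ by \cite[Theorem~4.8]{MW}. If $\A$ is not semisimple, Theorem~\ref{thmnss} gives $\ell=|\theta|=\infty$.

Let $\A$ be semisimple, so that $\ell$ is finite. By Propositions~\ref{propgr}~(ii) and~\ref{propint}~(ii), we have $\theta^\ell=\phi(u)$ with $u\in\Gr(\A)\otimes\overline\Z$. Since $\phi$ is injective, $u$ has finite order. Lemma~\ref{lemmahigman} gives $\theta^\ell=a\phi_J$ with $J$ invertible. The double braiding of an object $Y$ with $J$ has the form $\chi_Y\otimes\id_J$. By the hexagon axioms, $\chi$ is a monoidal automorphism of the identity, and $\phi_J=\dim(J)\chi$. Evaluation on $I$ shows that $a\dim(J)=1$. Thus $\theta^\ell=\chi$ is monoidal, and Lemma~\ref{lemmadouble} finishes the proof.
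\end{proof}

\section{Applications and examples}\label{secapp}

\subsection{The action of the kernel on homology}

Recall that $\Gamma_\A\subset\Sp_{2g}(\Z)$ is the image of $\ker\rho$. Let $\Gamma(n)$ be the kernel of reduction modulo $n$. The level of a congruence subgroup is the least $n$ for which it contains $\Gamma(n)$.

\begin{theorem}\label{thmkernel}
Let $\A$ be a modular category over an algebraically closed field $k$ of characteristic zero, and let $\Sigma$ be closed of genus $g\ge2$.
\begin{pnum}
\item If $\A$ is semisimple, then $\Gamma_\A$ is a congruence subgroup of level exactly $\ell$. Its elements are scalar modulo the odd part of $|\theta|$.
\item If $\A$ is not semisimple, then $\Sym^2H_1(\Sigma;k)$ is a subquotient of the $\Map(\Sigma)$-module $\End(\FA(\Sigma))$. In particular, $\Gamma_\A\subset\{\pm1\}$.
\end{pnum}
\end{theorem}
\begin{proof}
(i) By Mennicke~\cite{Men}, $\Gamma(n)$ is the normal closure of the image of $d^n$. Hence $\Gamma(n)\subset\Gamma_\A$ if and only if $\ell$ divides $n$.

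The numbers $\ell$ and $|\theta|$ have the same odd part by Theorem~\ref{thmmain}. Let $p$ be an odd prime, with $p^a>1$ the exact power dividing $\ell$. Consider the direct factor $G_p=\Sp_{2g}(\Z/p^a)$ of $\Sp_{2g}(\Z/\ell)$ and the normal subgroup $\overline\Gamma=\Gamma_\A/\Gamma(\ell)$. The group $G_p$ is perfect with center $\{\pm1\}$, and each of its non-central normal subgroups contains the kernel of reduction modulo $p^{a-1}$~\cite{Kli,Abe}. Since $\Gamma(\ell/p)\not\subset\Gamma_\A$, the group $\overline\Gamma\cap G_p$ is central. For $\gamma\in\overline\Gamma$, the map $x\mapsto[\gamma,x]$ is therefore a homomorphism from $G_p$ to its center, and so it is trivial. Thus $\gamma\equiv\pm1$ modulo $p^a$.

(ii) Let $\mathbf T\subset\mathbf G$ be the Zariski closures of $\rho(\I)\subset\rho(\Map(\Sigma))$. Then $\mathbf T$ is normal in $\mathbf G$, the quotient $\mathbf Q=\mathbf G/\mathbf T$ embeds into some $\GL_r$, and $\rho$ induces a homomorphism $\alpha:\Sp_{2g}(\Z)\to\mathbf Q$.

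By superrigidity~\cite{BMS,Mar}, a finite-dimensional representation of $\Sp_{2g}(\Z)$ in characteristic zero agrees, for $g\ge2$, with an algebraic representation of $\Sp_{2g}$ on a subgroup of finite index. Let $\psi:\Sp_{2g}\to\GL_r$ agree with $\alpha$ on the normal subgroup $\Gamma$ of finite index. Since $\Gamma$ is Zariski dense, $\psi$ takes values in $\mathbf Q$ and satisfies
\[ \psi(\gamma x\gamma^{-1})=\alpha(\gamma)\psi(x)\alpha(\gamma)^{-1}\qquad\text{for }\gamma\in\Sp_{2g}(\Z),\ x\in\Sp_{2g}(k)\ . \]
Some positive power of $d$ maps into $\Gamma$, so $\psi$ is non-trivial by Theorem~\ref{thmnss}. Its differential therefore embeds the simple Lie algebra $\mathfrak{sp}_{2g}\cong\Sym^2H_1(\Sigma;k)$ equivariantly into $\operatorname{Lie}\mathbf G/\operatorname{Lie}\mathbf T$. This is a subquotient of $\End(\FA(\Sigma))$. Finally, only $\pm1$ act trivially on $\mathfrak{sp}_{2g}$.
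\end{proof}

\subsection{Orders of arbitrary mapping classes}

\begin{corollary}
In the setting of Theorem~\ref{thmkernel}, let $f\in\Map(\Sigma)$.
\begin{pnum}
\item For every odd divisor $m$ of $|\theta|$, the order of $\rho(f)$ is a multiple of the order of $f$ on $H_1(\Sigma;\Z/m)$ modulo scalars.
\item Let $\A$ be non-semisimple. If $f$ has infinite order on $H_1(\Sigma;\Z)$, then $\rho(f)$ has infinite order. For every eigenvalue $\xi$ of $f$ on $H_1(\Sigma;k)$, the number $\xi^2$ is a ratio of two eigenvalues of $\tilde\rho(f)$.
\end{pnum}
\end{corollary}
\begin{proof}
For the orders, apply Theorem~\ref{thmkernel} to the powers of $f$ that lie in $\ker\rho$. The eigenvalues of $f$ on $\End(\FA(\Sigma))$ are the ratios of the eigenvalues of $\tilde\rho(f)$, and $\xi^2$ is an eigenvalue on $\Sym^2H_1(\Sigma;k)$.
\end{proof}

For instance, the stretch factor of a pseudo-Anosov class with orientable foliations is an eigenvalue on homology up to sign. Its square is thus a ratio of quantum eigenvalues for every non-semisimple modular category over $\C$.

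\subsection{Sharpness}

\begin{example}[Both values of $\ell$ occur]\label{exising}
The semion category has $|\theta|=4$ and $|c^2|=2$. It is pointed, so the Torelli group acts trivially \cite[Section~6.4]{MW}, and $\ell=4$.

The Ising category has simple objects $I,\psi,\sigma$ with twists $1,-1,e^{2\pi\mathrm i/16}$. Thus $|\theta|=16$. We show that $\ell=8$ for all $g\ge2$. The computation reflects the known relation of this theory to the Birman--Craggs homomorphisms~\cite{Wri}.

Normalize the operator $T_a$ of the twist about a curve $a$ so that its eigenvalues are the twists of the labels of $a$. Then $T_a^8$ is $-1$ on the label $\sigma$ and $1$ otherwise, so it is the operator of $a$ colored by $\psi$. These operators commute, because $\psi$ has trivial double braiding with itself. On a joint eigenspace write $T_a^8=(-1)^{x_a}$ with $x_a\in\Z/2$. The fusion rules give $x_a+x_e+x_{e'}=0$ whenever $a,e,e'$ bound a pair of pants.

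Let $a$ and $b$ meet once, and let $s$ bound their regular neighborhood. If $s$ has the label $\psi$, then $a$ and $b$ have the label $\sigma$. If $s$ has the label $I$, then $x_a=x_b=1$ is impossible, because the $S$-matrix entry $S_{\sigma\sigma}$ is zero. Hence $T_s=(-1)^{x_ax_b}$, and this operator comes from $\I$.

Now let $a,e,e'$ bound a pair of pants with connected complement. Choose $b$ meeting $a$ once and missing $e$. Let $b'$ be a band sum of $b$ and $e$ along an arc that misses $a$. Then $x_{b'}=x_b+x_e$, so $(-1)^{x_ax_e}=(-1)^{x_ax_b}(-1)^{x_ax_{b'}}$ comes from $\I$. The same holds for $(-1)^{x_ax_{e'}}$. The product of these two operators is $(-1)^{x_a}=T_a^8$. So $\ell$ divides $8$, and Theorem~\ref{thmmain} gives equality.
\end{example}

\begin{example}[The kernel need not be small inside the Torelli group]\label{exsf}
Let $\A=\A_0\oplus\A_1$ be a symplectic fermion category~\cite{Run,FGR}. It is a non-semisimple modular category over $\C$. The part $\A_0$ consists of the supermodules over an exterior algebra. The part $\A_1$ is semisimple, and its twist has a finite order $e$. The odd line $J\in\A_0$ has trivial twist and $J\otimes J\cong I$; its double braiding is $1$ with $\A_0$ and $-1$ with $\A_1$. We claim that for $g\ge3$ the group $\ker\rho\cap\I$ has infinite image under the Johnson homomorphism. In particular, no subgroup of finite index in $\ker\rho$ lies in the Johnson kernel.

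The coend splits as $\LL=\LL_0\oplus\LL_1$, according to the degree of its variable. The summand $\LL_0$ is the coadjoint module of a supercommutative Hopf superalgebra, so it is a sum of copies of $I$ and $J$. Splitting the first factor gives $\FA(\Sigma)\cong\A(\LL^{\otimes g},I)=V_0\oplus V_1$. These are the two eigenspaces of the operator given by the meridian $a$ of the first handle, colored by $J$. Up to sign, the operator of a $J$-colored curve depends only on its class in $H_1(\Sigma;\Z/2)$. Hence a subgroup $\Gamma\subset\Map(\Sigma)$ of finite index preserves $V_0$ and $V_1$.

The $e$-th power $x$ of the twist about $a$ preserves both summands and is scalar on $V_1$. Let $b$ be the bounding pair map of two meridians of the second handle that cut off the first handle. As in the proof of \cite[Lemma~6.6]{MW}, it acts by the twist of the first factor $\LL$, composed with the double braiding of that factor with the adjacent strand. So $b^2$ preserves both summands and is scalar on $V_0$. It follows that
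\[ [x,hb^2h^{-1}]\in\ker\rho\cap\I\qquad\text{for all }h\in\Gamma\ . \]
Put $H=H_1(\Sigma;\Q)$. The Johnson homomorphism $\tau:\I\to\Lambda^3H/H$ is equivariant, and $\tau(b)\ne0$~\cite{Joh}. It sends our commutator to $2(x_*-1)h_*\tau(b)$. The module $\Lambda^3H/H$ is irreducible under $\Gamma$, whose image in $\Sp_{2g}$ is Zariski dense, and $x_*$ acts non-trivially on it. So this value is non-zero for some $h\in\Gamma$.
\end{example}

\begin{remark}[Positive characteristic]\label{remp}
For a non-semisimple category in characteristic $p$, Theorem~\ref{thmnss} shows that $p$ divides $\ell$. We do not know the exact power of $p$. The bound of Theorem~\ref{thmmain} is false in positive characteristic in general. Masbaum and Reid~\cite{MR} show that suitable reductions of $\mathsf{SO}(3)$ representations, modulo primes not dividing $|\theta|$, have simple projective image. Separating twists act non-trivially there, so $\rho(\I)$ is the whole image and $\ell=1$.
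\end{remark}

\end{document}
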